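\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{Permutads, braidings and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loday and Ronco showed that the permutohedra form the minimal model of the associative permutad. We extend this theorem in two directions and find its limit in each. First, we twist associativity by an arbitrary linear operator. The resulting permutad is resolved by the permutohedra if and only if it is Koszul, and if and only if the operator satisfies the Yang--Baxter equation. Second, we view permutads and pre-permutads as the cases of complete graphs and of paths in a notion attached to any family of graphs. The theorem holds exactly for the families of chordal graphs, with a collapsible subcomplex in place of the permutohedron. For paths this is a CAT(0) cube complex, whose $1$-skeleton is the graph that Loday and Ronco proved to be connected. For arbitrary graphs we compute the generators of the minimal model.
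\end{abstract}

\end{frontmatter}

\section*{Introduction}

A permutad, or shuffle algebra \cite{Ronco}, is a variant of an operad in which compositions are indexed by surjections. The main theorem of Loday and Ronco \cite[5.3 and 5.4]{LR} says that the associative permutad is resolved by the cellular chains of the permutohedra. Markl \cite{Markl} developed the corresponding Koszul duality, and proved that this model is minimal and that the associative permutad is Koszul. Permutads with monomial relations were treated by Dotsenko and Khoroshkin \cite{DK13}. In this paper we determine how far the permutohedral model extends when the relation and the set of allowed compositions vary.

We first vary the relation. Let $E$ be a finite dimensional space of binary operations. In the relation $x(yz)=q\,(xy)z$ of \cite{LR} we replace the scalar $q$ by any endomorphism $c$ of $E\ot E$. When $c$ satisfies the Yang--Baxter equation, we show that the minimal model is the chain complex of the permutohedra with coefficients in the tensor powers of $E$. The operator need not be invertible. When the equation fails, the permutad is not even Koszul, and the number of generators of its minimal model grows factorially along a subsequence of arities. This converse comes from a rigidity property of all permutads of exponential growth.

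We then vary the compositions. We attach a notion of permutad to any family $\GG$ of connected graphs which is stable under two natural operations. The complete graphs give the permutads. The paths give the pre-permutads of \cite{LR}, that is, nonsymmetric operads without the parallel composition axiom; see also \cite[Theorem 6.4]{BM}. With the parallel axiom one would get the structures of Forcey and Ronco \cite{FR} and an ordered version of the reconnectads of Dotsenko, Keilthy and Lyskov \cite{DKL}, which are governed by graph associahedra. Without it a different object appears, a subcomplex $X_G$ of the permutohedron, which is the whole polytope when $G$ is complete. We prove that the complexes $X_G$ form the minimal model of the associative $\GG$-permutad exactly when all graphs of $\GG$ are chordal, and that this condition is also equivalent to the Koszul property. Theorem \ref{main} treats both variations at once.

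For arbitrary graphs we identify the generators of the minimal model with the homology of a complex built from connected dominating sets. The cohomology of every finite simplicial complex occurs in this way. In particular no collection of cell complexes gives the minimal model for all graphs and all fields.

The case of paths strengthens the combinatorial result of \cite{LR}. The $1$-skeleton of $X_G$ is then the subgraph of the weak Bruhat order which is shown to be connected in \cite[Proposition 9.6]{LR}. We prove that filling in its cubes gives a collapsible CAT(0) complex. Hence the minimal model of the associative pre-permutad has only two generators. Finally we show that a binary quadratic presentation defines the same permutad and pre-permutad if and only if it does so in arity $4$. This condition, which is absent from \cite[4.2 and 4.4]{LR}, cannot be dropped.

\medskip
\noindent{\sc Contents}

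1. Graphs and permutads

2. Minimal models

3. Twisted associativity and the permutohedron

4. The Koszul property and the Yang--Baxter equation

5. Arbitrary graphs and dominating sets

6. Binary permutads and pre-permutads

7. Appendix: the complex $X_G$

\bigskip

\noindent{\bf Notation.} We work over a field $\KK$ of any characteristic. We write $\underline n=\{1,\ldots,n\}$. A permutation $\pi\in\Sy_n$ is identified with the word $[\pi(1)|\cdots|\pi(n)]$. Its Coxeter length is $\ell(\pi)$, the identity is $1_n$, and $\pi s_i$ is obtained from $\pi$ by exchanging the letters in positions $i$ and $i+1$. Throughout, $E$ is a vector space of finite dimension $e\geq1$.

\section{Graphs and permutads}

We define the permutads attached to a family of graphs, and describe the free ones by means of faces of the permutohedron.

\subsection{Families of graphs}
A \emph{graph} is a finite simple graph with a totally ordered vertex set, which we tacitly identify with some $\underline n$ by the increasing bijection. For a set $S$ of vertices, $G|_S$ is the induced subgraph. The \emph{reconnected complement} $G/S$, cf.\ \cite{CD}, is the graph on the remaining vertices in which $a\neq b$ are adjacent when some path of $G$ from $a$ to $b$ has all its inner vertices in $S$. Directly from the definition we get
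\begin{equation}\label{minors}
(G/S)/(T\setminus S)=G/T,\qquad (G|_T)/S=(G/S)|_{T\setminus S}\qquad\text{for }S\subset T .
\end{equation}
If $G$ is connected and $S$ is a proper subset, then $G/S$ is connected. A nonempty set $T$ of vertices is a \emph{tube} if $G|_T$ is connected, and a \emph{clique} if $G|_T$ is complete.

Let $K_n$ be the complete graph on $\underline n$, and let $L_n$ be the path with edges $\{i,i+1\}$. A \emph{family} is a set $\GG$ of nonempty connected graphs which contains $K_2$, and contains $G|_T$ and $G/T$ whenever $T$ is a proper tube of some $G\in\GG$. Removing one vertex at a time, we see that it then contains $G/S$ for every proper subset $S$. The graphs $K_n$ form a family, and so do the graphs $L_n$. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. The connected chordal graphs form a family by Lemma \ref{chordal}. A family with a nonchordal member contains a cycle of length at least $4$, hence a $4$-cycle, hence $K_3$.

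\subsection{Definition}
A \emph{$\GG$-permutad} is a collection of vector spaces $\PP(G)$, $G\in\GG$, with a product
$$\cdot_T:\PP(G|_T)\ot\PP(G/T)\to\PP(G)$$
for every proper tube $T$ of $G$, such that
\begin{equation}\label{assoc}
(x\cdot_Sy)\cdot_Tz=x\cdot_S(y\cdot_{T\setminus S}z)
\end{equation}
for all proper tubes $S\subsetneq T$. We often omit the index of the product. In a \emph{dg $\GG$-permutad} the spaces are chain complexes and the products are chain maps.

For the complete graphs put $\PP_{n+1}=\PP(K_n)$ and $y\circ_tx=x\cdot_Ty$, where $t:\underline n\to\underline 2$ is the surjection with $t^{-1}(1)=T$. We recover the partial presentation of a permutad \cite[Theorem 2.4]{LR}. For the paths put $\PP_{n+1}=\PP(L_n)$. A tube is an interval, the product $x\cdot_Ty$ is $y\circ_ix$ with $i=\min T$, and \eqref{assoc} is the sequential composition axiom. We recover the pre-permutads \cite[2.8]{LR}. In both cases a graph with $n$ vertices corresponds to arity $n+1$, and the unit in arity $1$ is left out.

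\subsection{Faces of the permutohedron}\label{faces}
The faces of the permutohedron $\mathtt P^{n-1}$ are the ordered partitions $F=[B_1|\cdots|B_k]$ of $\underline n$. The dimension of $F$ is $n-k$, and its faces are obtained by splitting blocks. Given a connected graph $G$ on $\underline n$, we attach to $F$ the graphs
$$G_j=\big(G/(B_1\cup\cdots\cup B_{j-1})\big)\big|_{B_j},\qquad 1\leq j\leq k.$$
We call $F$ \emph{admissible} if all the $G_j$ are connected. We denote by $X_G$ the set of faces for which all the $G_j$ are \emph{complete}.

By \eqref{minors}, splitting $B_j$ into $B'|B''$ replaces $G_j$ by $G_j|_{B'}$ and $G_j/B'$, and leaves the other graphs unchanged. So $X_G$ is a subcomplex of $\mathtt P^{n-1}$. It contains all the vertices, and $X_{K_n}=\mathtt P^{n-1}$. Its faces are the $[B|w]$, where $B$ is a clique of $G$ and $w\in X_{G/B}$. Here $X_\emptyset$ consists of the empty word.

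\begin{prop}\label{free}
The free $\GG$-permutad on a collection $V$ is
$$\PPP(V)(G)=\bigoplus_{F\ \mathrm{admissible}}V(G_1)\ot\cdots\ot V(G_k),$$
with concatenation as product.
\end{prop}

\begin{proof}
By \eqref{minors}, the concatenation of admissible partitions for $G|_T$ and for $G/T$ is admissible for $G$, with the same graphs $G_j$. So $\PPP(V)$ is a $\GG$-permutad. The first block of an admissible partition is a tube, hence a word $x_1\cdots x_k$ with $k\geq 2$ is the product $x_1\cdot(x_2\cdots x_k)$. The only possible extension of a map $f:V\to\PP$ is therefore given recursively by $f(x_1w)=f(x_1)\cdot f(w)$. It is multiplicative, by induction on the length of the left factor:
$$f(x_1uw)=f(x_1)\cdot\big(f(u)\cdot f(w)\big)=\big(f(x_1)\cdot f(u)\big)\cdot f(w)=f(x_1u)\cdot f(w).\qedhere$$
\end{proof}

\subsection{Binary quadratic presentations}\label{quadratic}
Regard $E$ as a collection concentrated at $K_1$. Then $\PPP(E)(G)=\bigoplus_{\pi\in\Sy_n}\pi\ot E^{\ot n}$ for every $G$ on $\underline n$. Let
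$$R\subset\PPP(E)(K_2)=\big([1|2]\ot E^{\ot2}\big)\oplus\big([2|1]\ot E^{\ot2}\big).$$
An edge $F$ of $\mathtt P^{n-1}$ joins two permutations $\pi$ and $\pi s_i$ with $\pi(i)<\pi(i+1)$. Let $R_F$ be the copy of $E^{\ot(i-1)}\ot R\ot E^{\ot(n-i-1)}$ in $\PPP(E)(G)$ obtained by replacing $[1|2]$ with $\pi$ and $[2|1]$ with $\pi s_i$.

The component at $G$ of the ideal generated by $R$ is $\sum R_F$, where $F$ runs over the edges of $X_G$. Indeed, these sums are stable under concatenation on either side, and each such $R_F$ is spanned by products $x_1\cdot(x_2\cdot(\cdots x_{n-1}))$ with one factor in $R$. We denote the quotient by $\PP_R$. The space $\PP_R(G)$ does not depend on the family containing $G$.

\section{Minimal models}

We check that the usual description of minimal models by the bar construction remains valid for $\GG$-permutads.

\subsection{Definitions}
A \emph{minimal model} of a $\GG$-permutad $\PP$ is a quasi-isomorphism of dg $\GG$-permutads $(\PPP(V),d)\to\PP$, where $V$ is graded and $d(V)$ lies in the span of the words of length at least $2$. We say that $\PP$ is \emph{Koszul} if $V(G)$ is concentrated in degree $n-1$ for every $G$ with $n$ vertices. For permutads this is one of the usual forms of the Koszul property.

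The \emph{bar construction} of a dg $\GG$-permutad $\PP$ is
$$\BB\PP(G)=\bigoplus_{T_1\subsetneq\cdots\subsetneq T_k=\underline n}\ \bigotimes_{j=1}^k s\PP\big((G|_{T_j})/T_{j-1}\big),$$
where the $T_j$ are tubes, $T_0=\emptyset$, and $s$ is the suspension. Any two consecutive factors can be multiplied, and these products are associative by \eqref{assoc}. So the formula for the bar differential of a dg associative algebra makes $\BB\PP(G)$ a chain complex.

\begin{prop}\label{bar}
Every $\GG$-permutad $\PP$ has a minimal model. The generators of any minimal model satisfy $V(G)_k\cong H_{k+1}(\BB\PP(G))$.
\end{prop}

\begin{proof}
Suppose that generators have been chosen for the graphs with fewer than $n$ vertices, giving a map $\MM'\to\PP$ which is a quasi-isomorphism on these graphs. For $G$ with $n$ vertices, let $V(G)$ be the homology of the mapping cone of $\MM'(G)\to\PP(G)$. A choice of representing cycles gives the differential $V(G)\to\MM'(G)$ and the map $V(G)\to\PP(G)$, and makes $\MM'(G)\oplus V(G)\to\PP(G)$ a quasi-isomorphism. All words in $\MM'(G)$ have length at least $2$. This proves existence.

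Let $\MM=(\PPP(V),d)$ be a minimal model. Filtering by the number of factors shows that $\BB\MM(G)\to\BB\PP(G)$ is a quasi-isomorphism. The space $\BB\MM(G)$ is a sum of shifted copies of $V(G_1)\ot\cdots\ot V(G_m)$. They are indexed by an admissible partition $F=[B_1|\cdots|B_m]$ and a subset $J$ of
$$J_F=\{\,1\leq j<m\ :\ B_1\cup\cdots\cup B_j\text{ is a tube}\,\},$$
which records where the word is cut into factors. Filter by $m$. By minimality the internal differential raises $m$, so the differential of the associated graded complex only deletes elements of $J$. If $m\geq2$, then $1\in J_F$. Deleting $1$ maps the summands with $1\in J$ isomorphically onto the others, so the part indexed by $F$ is acyclic. Therefore $\BB\MM(G)$ is quasi-isomorphic to its quotient $m=1$, which is $sV(G)$ with zero differential.
\end{proof}

\section{Twisted associativity and the permutohedron}

We twist the associativity relation by an operator $c$ and put a system of coefficients on $X_G$. Then we decide when its chain complex is the minimal model.

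\subsection{The $\GG$-permutad $\As_c$}\label{Asc}
Let $c$ be any endomorphism of $E\ot E$, and let $c_i$ denote $c$ acting on the factors $i$ and $i+1$ of $E^{\ot n}$. We define $\As_c$ to be $\PP_R$ for
$$R=\{\,[2|1]\ot w-[1|2]\ot c(w)\ :\ w\in E\ot E\,\}.$$
Thus $\As_c(G)$ has one relation $\pi s_i\ot w=\pi\ot c_iw$ for each $w\in E^{\ot n}$ and each edge of $X_G$, where $\pi(i)<\pi(i+1)$. For complete graphs, $E=\KK$ and $c=q$, this is the permutad $q$-permAs of \cite[4.5]{LR}. For $E=\KK$ and $c=1$ we call it the \emph{associative $\GG$-permutad}.

We call $c$ a \emph{braiding} if it satisfies the Yang--Baxter equation
$$c_1c_2c_1=c_2c_1c_2 .$$
We do not require a braiding to be invertible. Any two reduced expressions $\sigma=s_{i_1}\cdots s_{i_l}$ are related by braid moves, so for a braiding the operator $c_\sigma=c_{i_1}\cdots c_{i_l}$ depends only on $\sigma$. These are the lifts used for quantum shuffles \cite{Rosso}. They satisfy $c_{\sigma\tau}=c_\sigma c_\tau$ when $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$. In particular there is a well-defined surjection
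$$\varepsilon:\As_c(G)\to E^{\ot n},\qquad \pi\ot w\mapsto c_\pi w .$$

\begin{lemma}\label{invertible}
Let $c$ be an invertible braiding. For every connected graph $G$ on $\underline n$ and every $\pi\in\Sy_n$, the map $\pi\ot E^{\ot n}\to\As_c(G)$ is bijective. Hence all the products of $\As_c$ are isomorphisms.
\end{lemma}

\begin{proof}
Since $c$ is invertible, the two ends of an edge of $X_G$ give the same image in $\As_c(G)$. The complex $X_G$ is connected by Lemma \ref{connected}, so the map is onto. Its composite with $\varepsilon$ is the isomorphism $c_\pi$, so it is injective. The last assertion follows because the products are induced by concatenation.
\end{proof}

\subsection{Chains with coefficients}\label{model}
Suppose that $c$ is a braiding or that $K_3\notin\GG$. For a face $F$, let $\omega_F$ be the permutation obtained by writing each block in decreasing order. The vertices of $F$ form a coset $\omega_FW_F$ of a Young subgroup $W_F$, and $\omega_F$ is its longest element. Hence
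\begin{equation}\label{length}
\ell(\pi^{-1}\omega_F)=\ell(\omega_F)-\ell(\pi)\quad\text{for every vertex $\pi$ of $F$.}
\end{equation}
For faces $F'\subset F$ of $X_G$ we put $c_{F',F}=c_\sigma$, where $\sigma=\omega_{F'}^{-1}\omega_F\in W_F$. If $K_3\notin\GG$, then all blocks have at most two elements, so $W_F$ is generated by commuting $s_i$ and this makes sense for any $c$. In both cases \eqref{length} gives
\begin{equation}\label{transitive}
c_{F'',F'}\,c_{F',F}=c_{F'',F}\qquad\text{for }F''\subset F'\subset F .
\end{equation}

We define
$$\MM_c(G)=\bigoplus_{F\in X_G}F\ot E^{\ot n},\qquad d(F\ot w)=\sum_{F'}[F:F']\ F'\ot c_{F',F}(w),$$
where $F\ot w$ has degree $\dim F$ and $F'$ runs over the facets of $F$. If $F'$ is obtained by splitting $B_j$ into $B'|B''$, the incidence number is
$$[F:F']=(-1)^{|B'|+\sum_{i<j}(|B_i|-1)}\sgn(B'|B''),$$
where the last factor is the sign of the shuffle, cf.\ \cite[9.3]{LR}. These are the incidence numbers of the permutohedron, so \eqref{transitive} gives $d^2=0$. For instance
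\begin{align*}
d([12]\ot w)&=[2|1]\ot w-[1|2]\ot cw,\\
d([123]\ot w)&=[12|3]\ot c_2c_1w+[2|13]\ot c_1w+[23|1]\ot w\\
&\quad-[1|23]\ot c_1c_2w-[13|2]\ot c_2w-[3|12]\ot w .
\end{align*}

By Proposition \ref{free}, $\MM_c$ is the free $\GG$-permutad on the collection
\begin{equation}\label{gens}
V(K_n)=E^{\ot n}\text{ in degree }n-1,\qquad V(G)=0\text{ if $G$ is not complete.}
\end{equation}
When $F'$ splits the block $B_j$, the operator $c_{F',F}$ acts only on the tensor factors of this block, and depends only on the relative order of $B'$ and $B''$. So $d$ is a derivation. It raises the length of words, and $H_0(\MM_c)=\As_c$ by \ref{Asc}.

For any $\GG$ and any $c$, we say that $\As_c$ is \emph{permutohedral} if the generators of its minimal model are isomorphic to \eqref{gens} as graded spaces.

\begin{thm}\label{main}
Let $\GG$ be a family and let $c$ be an endomorphism of $E\ot E$. Consider the following conditions:
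\begin{enumerate}
\item[\rm(a)] all graphs of $\GG$ are chordal;
\item[\rm(b)] $c$ is a braiding, or $K_3\notin\GG$;
\item[\rm(c)] $c$ is invertible, or in every graph of $\GG$ the least vertex is adjacent to all the others.
\end{enumerate}
If they hold, then $\MM_c$ is a minimal model of $\As_c$, and $\As_c(G)\cong E^{\ot n}$ for every $G\in\GG$ with $n$ vertices. Conversely, if $K_3\in\GG$ and $\As_c$ is permutohedral, then {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{thm}

\begin{proof}
Assume (a), (b) and (c). Every subcomplex of $X_G$ gives a chain subcomplex of $\MM_c(G)$. For two subcomplexes which differ by an elementary collapse of a pair $F'\subset F$, the quotient is the two-term complex
$$\pm c_{F',F}:F\ot E^{\ot n}\to F'\ot E^{\ot n}.$$
By Theorem \ref{collapse}, proved in the appendix, $X_G$ collapses onto the vertex $1_n$. If $c$ is invertible, all these quotients are acyclic. Otherwise the least vertex of $G$ is adjacent to all the others. The same theorem then provides collapses with $\omega_{F'}=\omega_F$, for which $c_{F',F}$ is the identity. In both cases $1_n\ot E^{\ot n}\to\MM_c(G)$ is a quasi-isomorphism. Together with \ref{model} this proves the first assertion.

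Now let $K_3\in\GG$ and let $\As_c$ be permutohedral. Taking Euler characteristics in the minimal model gives
\begin{equation}\label{euler}
\dim\As_c(G)=\chi(X_G)\,e^n .
\end{equation}
If $G$ has three vertices, then $X_G$ is the hexagon, or its boundary with one edge removed. So $\dim\As_c(G)=e^3$.

In $\As_c(K_3)$, the relations of the five edges other than $[23|1]$ eliminate the five summands other than $1_3\ot E^{\ot3}$. The last edge then gives
\begin{equation}\label{K3}
\As_c(K_3)\cong\coker(c_1c_2c_1-c_2c_1c_2).
\end{equation}
This space has dimension $e^3$, so $c$ is a braiding. This is (b).

Suppose that the least vertex of some graph of $\GG$ is not adjacent to all the others. Then some vertex lies at distance $2$ from it, so $\GG$ contains a path $G$ with edges $\{1,m\}$ and $\{m,b\}$, where $\{m,b\}=\{2,3\}$. The only edge of $X_G$ at the vertex $\pi=[b|1|m]$ is $[b|1m]$, and its relations are $[b|m|1]\ot w=\pi\ot c_2w$. Taking the component at $\pi$ therefore defines a surjection $\As_c(G)\to\coker c_2$, which vanishes on $1_3\ot E^{\ot3}$. Combined with $\varepsilon$ it gives a surjection onto $E^{\ot3}\oplus\coker c_2$. Hence $\coker c_2=0$ and $c$ is invertible. This is (c).

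If (a) fails, then $\GG$ contains a $4$-cycle $G$. By (b) and (c), $c$ is an invertible braiding, so $\dim\As_c(G)=e^4$ by Lemma \ref{invertible}. The cliques $B$ of $G$ are four vertices and four edges, and each $G/B$ is complete. Sorting the faces by their first block gives $\chi(X_G)=4-4=0$, which contradicts \eqref{euler}.
\end{proof}

The theorem of Loday and Ronco is the case of complete graphs with $E=\KK$ and $c=1$. When $K_3\notin\GG$, conditions (a) and (b) are automatic, and the proof of the necessity of (c) still applies to braidings. So we leave undecided only the case where $K_3\notin\GG$, condition (c) fails, and $c$ is not a braiding.

\begin{cor}\label{prepermutad}
For every invertible $c$, the minimal model of the pre-permutad $\As_c$ is generated by $E$ in arity $2$ and $E^{\ot2}$ in arity $3$. In particular the minimal model of the associative pre-permutad is free on two operations $m_2$ and $m_3$, with $dm_3=m_2\circ_2m_2-m_2\circ_1m_2$.
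\end{cor}

\begin{proof}
The paths are chordal, and only $L_1$ and $L_2$ are complete.
\end{proof}

\section{The Koszul property and the Yang--Baxter equation}

In this section we consider ordinary permutads. If $c$ is not a braiding, one might expect $\As_c$ to be Koszul for special values of $c$, with a smaller model. We show that this never happens. The identity between generating series used below is standard, cf.\ \cite{DK13,Markl}; we read it as an identity between entire functions.

\begin{prop}\label{rigid}
Let $\PP$ be a permutad such that $a_n=\dim\PP(K_n)$ satisfies $a_n\leq C^n$ for some constant $C$. Let $v_n=\dim V(K_n)$ count the generators of its minimal model. If $(v_n/n!)^{1/n}\to0$, then $a_n=a_1^n$ for all $n$. If moreover $\PP$ is Koszul, then $v_n=a_1^n$.
\end{prop}

\begin{proof}
Put $a_0=1$, and let $\chi_n$ be the Euler characteristic of $V(K_n)$. Sorting the words of $\PPP(V)(K_n)$ by their first block gives
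$$a_n=\sum_{k=1}^n\binom nk\chi_k\,a_{n-k},\qquad n\geq1 .$$
So the series $f(z)=\sum_{n\geq0}a_nz^n/n!$ and $g(z)=\sum_{n\geq1}\chi_nz^n/n!$ satisfy $f\,(1-g)=1$. By hypothesis both are entire, and $|f(z)|\leq\exp(C|z|)$. Thus $f$ is an entire function of order at most $1$ without zeros. By Hadamard's factorization theorem such a function has the form $\exp(\alpha+\beta z)$. Hence $f(z)=\exp(a_1z)$ and $g(z)=1-\exp(-a_1z)$. In the Koszul case we have $v_n=|\chi_n|$.
\end{proof}

\begin{thm}\label{YB}
Let $c$ be any endomorphism of $E\ot E$, and let $v_n$ be the number of generators of arity $n+1$ in the minimal model of the permutad $\As_c$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $c$ satisfies the Yang--Baxter equation;
\item[\rm(2)] $\As_c$ is permutohedral;
\item[\rm(3)] $\As_c$ is Koszul;
\item[\rm(4)] $(v_n/n!)^{1/n}\to0$;
\item[\rm(5)] $\As_c$ has dimension $e^3$ in arity $4$.
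\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ holds by definition.

Assume (3). By Proposition \ref{bar}, $v_n$ is the dimension of the space of cycles in the top degree of $\BB\As_c(K_n)$. A chain of top degree is a sum $\sum_\pi\pi\ot w_\pi$ with $w_\pi\in E^{\ot n}$. Identify $\As_c(K_2)$ with $[1|2]\ot E^{\ot2}$. If $\pi(i)<\pi(i+1)$, the component of the boundary on the edge joining $\pi$ and $\pi s_i$ is $\pm(w_\pi+c_iw_{\pi s_i})$. By descending induction on the length, a cycle is determined by its coefficient at the longest permutation. So $v_n\leq e^n$, which gives (4).

For any $c$, the relations show that $\As_c(K_n)$ is spanned by $1_n\ot E^{\ot n}$. So Proposition \ref{rigid} gives $(4)\Rightarrow(5)$. Finally $(5)\Rightarrow(1)$ follows from \eqref{K3}, which holds for any $c$.
\end{proof}

The implication $(1)\Rightarrow(3)$ can also be obtained from the Gr\"obner bases of \cite{DK10,DK13}, since the Yang--Baxter equation is the confluence of the critical monomials. That method gives only a sufficient condition for the Koszul property.

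\section{Arbitrary graphs and dominating sets}

We now drop chordality and compute the generators of the minimal model for every connected graph.

\subsection{Dominating tubes}
Let $G$ be a connected graph on $\underline n$. For a tube $T$, let $\overline T$ be the union of $T$ and of the vertices adjacent to it. The tube is \emph{dominating} if $\overline T=\underline n$. A superset of a dominating tube is a dominating tube, so the complements of the dominating tubes form a simplicial complex $\Delta_G$.

The chain complex spanned by dominating tubes was studied by Caputi, Celoria and Collari \cite{CCC}, who showed that it computes the bold homology of $G$; see \cite{CCC2} for chordal graphs. The second step of the next proof is a poset counterpart of their reduction.

\begin{thm}\label{allgraphs}
Let $\GG$ be any family and let $c$ be an invertible braiding. The generators of the minimal model of $\As_c$ are
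$$V(G)_k\cong\widetilde H_{k-1}(\Delta_G;\KK)\ot E^{\ot n}.$$
\end{thm}

\begin{proof}
By Lemma \ref{invertible}, multiplying all the factors identifies each summand of $\BB\As_c(G)$ with a shift of $\As_c(G)\cong E^{\ot n}$. The differential becomes the alternating sum of the deletions of one proper tube from a chain. Let $Q$ be the poset of proper tubes. Proposition \ref{bar} gives $V(G)_k\cong\widetilde H_{k-1}(Q;\KK)\ot E^{\ot n}$.

Let $T$ be a tube which is not dominating. Then $\overline T\in Q_{>T}$. For $U\in Q_{>T}$, the set $U\cap\overline T$ is a tube, and it strictly contains $T$ because $U$ is connected. The order preserving maps $U\supset U\cap\overline T\subset\overline T$ show that $Q_{>T}$ is contractible.

Remove the tubes which are not dominating from $Q$, one at a time, by increasing size. When $T$ is removed, all of $Q_{>T}$ is still present. The link of $T$ in the order complex is a join with $Q_{>T}$, hence is contractible, so the homotopy type does not change. What remains is the opposite of the poset of nonempty faces of $\Delta_G$.
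\end{proof}

\begin{cor}\label{koszulchordal}
Let $c$ be an invertible braiding, for instance $E=\KK$ and $c=1$. For any family $\GG$ the following are equivalent: all graphs of $\GG$ are chordal; $\MM_c$ is a minimal model of $\As_c$; $\As_c$ is Koszul.
\end{cor}

\begin{proof}
The first condition implies the second by Theorem \ref{main}, and the second implies the third. If the first fails, then $\GG$ contains a $4$-cycle $G$. The complex $\Delta_G$ is again a $4$-cycle, so $V(G)$ is nonzero in degree $2\neq 3$.
\end{proof}

\begin{prop}\label{universal}
For every nonempty finite simplicial complex $\Sigma$ there is a connected graph $G$, with $n$ vertices say, such that the generators of the minimal model of the associative $\GG$-permutad satisfy
$$V(G)_k\cong\widetilde H^{\,n-k-2}(\Sigma;\KK)$$
for all $k$, all fields $\KK$ and all families $\GG$ containing $G$.
\end{prop}

\begin{proof}
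If $\Sigma$ is a simplex, take $G=L_3$. Otherwise let $A$ be the set of its vertices and $D$ the set of its facets. Let $G$ be the graph on $A\sqcup D$, ordered arbitrarily, in which $A$ and $D$ are cliques, and $a\in A$ is adjacent to $\delta\in D$ when $a\notin\delta$. It is connected because $\Sigma$ is not a simplex.

The sets which are not dominating tubes form the Alexander dual $N$ of $\Delta_G$. Alexander duality \cite{BT} says that $\widetilde H_i(\Delta_G)\cong\widetilde H^{n-i-3}(N)$. By Theorem \ref{allgraphs} it suffices to show that $N$ collapses onto $\Sigma$, which is a form of Dowker's theorem \cite{Dowker}.

Let $A'\subset A$ and $D'\subset D$. If $D'$ is empty, then $A'\sqcup D'\in N$ exactly when $A'\in\Sigma$. If $D'$ is not empty, then $A'\sqcup D'\in N$ exactly when $\bigcap_{\delta\in D'}\delta$ is nonempty and contains $A'$. For each such $D'$ choose a vertex $a$ in this intersection. Remove the pairs $A'\sqcup D'\subset(A'\cup\{a\})\sqcup D'$, $a\notin A'$, by decreasing size of $D'$ and then of $A'$. These are elementary collapses, and they leave $\Sigma$.
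\end{proof}

Taking for $\Sigma$ a projective plane, we see that the dimensions of the minimal model depend on the characteristic of $\KK$. So, for the family of all connected graphs, it is not the cellular chain complex of a collection of cell complexes independent of $\KK$.

\section{Binary permutads and pre-permutads}

A binary quadratic presentation $(E,R)$ defines both a pre-permutad and a permutad. By \ref{quadratic} there is a natural surjection $p_n:\PP_R(L_n)\to\PP_R(K_n)$ between their components of arity $n+1$. We decide when the two agree. Let $R',R''\subset E^{\ot2}$ be the projections of $R$ on the summands indexed by $[1|2]$ and $[2|1]$.

\begin{thm}\label{compare}
The maps $p_n$ are all bijective if and only if $p_3$ is bijective. In this case either $R=0$ or $R'=R''=E^{\ot2}$.
\end{thm}

\begin{proof}
We may assume that $R\neq0$ and that $p_3$ is bijective. The only edge of the hexagon outside $X_{L_3}$ is $[13|2]$, so
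\begin{equation}\label{hexagon}
R_{[13|2]}\subset R_{[12|3]}+R_{[23|1]}+R_{[1|23]}+R_{[2|13]}+R_{[3|12]} .
\end{equation}
Taking components at the vertices $[1|3|2]$ and $[3|1|2]$ gives
$$R'\ot E\subset E\ot R'',\qquad R''\ot E\subset E\ot R' .$$
Hence $R'$ and $R''$ are both nonzero, and $R'\ot E^{\ot2}\subset E^{\ot2}\ot R'$. Apply to the first two factors a linear form which does not vanish on $R'$. We get $R'=E^{\ot2}$, and similarly $R''=E^{\ot2}$.

Let $I$ be the sum of the $R_F$ over the edges of $X_{L_n}$. We must show that $R_F\subset I$ for every edge $F=[u|\{a,b\}|w]$ of $\mathtt P^{n-1}$, where $a<b$ and $u,w$ are words of singletons. We use induction on the length of the tail $w$, and then on $b-a$. If no letter of $w$ lies between $a$ and $b$, then $F\in X_{L_n}$. So let $w$ contain a letter $m$ with $a<m<b$.

Let $\tilde F$ be obtained from $F$ by exchanging two consecutive letters of $w$. Then $F$ and $\tilde F$ are opposite sides of a square, whose two other sides have shorter tails. The four vertices of the square carry a copy $Z$ of $R\ot R$, tensored with the remaining factors $E$. The space $Z$ lies in the sum of the relations of the two other sides, so $Z\subset I$ by induction. It also lies in $R_F\oplus R_{\tilde F}$, and it projects onto both summands since $R'=R''=E^{\ot2}$. Thus $R_F\subset I$ if and only if $R_{\tilde F}\subset I$.

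We may therefore assume that $w=[m|w']$. Apply \eqref{hexagon} to the hexagon $[u|\{a,m,b\}|w']$. Three of its five other edges have the shorter tail $w'$. The remaining two have tails of the same length as $w$, and their blocks $\{a,m\}$ and $\{m,b\}$ have a smaller difference. By induction $R_F\subset I$.
\end{proof}

\begin{cor}
The pre-permutad $\As_c$ and the permutad $\As_c$ agree if and only if $c$ is an invertible braiding.
\end{cor}

\begin{proof}
The condition is sufficient by Lemma \ref{invertible}. If they agree, then the image $R'$ of $c$ is $E^{\ot2}$, so $c$ is invertible. Theorem \ref{main} gives $\dim\As_c(L_3)=e^3$, and \eqref{K3} shows that $c$ is a braiding.
\end{proof}

So the identification made in \cite[4.2 and 4.4]{LR} is valid for free objects and for $q$-permAs with $q\neq0$, but not in general. For $q=0$ the permutad has dimension $1$ in arity $4$, while the pre-permutad has the basis $[1|2|3]$, $[3|1|2]$.

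\section{Appendix: the complex $X_G$}

We prove the combinatorial facts used above. This section depends only on the definitions of Section 1. For a vertex $v$ of $G$, we write $[v|X_{G/v}]$ for the subcomplex of $X_G$ made of the faces with first block $\{v\}$. It is isomorphic to $X_{G/v}$.

\begin{lemma}\label{connected}
The complex $X_G$ is connected for every connected graph $G$.
\end{lemma}

\begin{proof}
The subcomplexes $[v|X_{G/v}]$ contain all the vertices of $X_G$, and they are connected by induction. If $v$ and $v'$ are adjacent in $G$, an edge with first block $\{v,v'\}$ joins the two corresponding subcomplexes.
\end{proof}

\subsection{Collapses}
An \emph{elementary collapse} of a polytopal complex removes a pair of nonempty faces $F'\subset F$ such that $F$ is the only face strictly containing $F'$. A complex \emph{collapses} onto a subcomplex if a sequence of elementary collapses leads from one to the other. The \emph{clique complex} of $G$ is the simplicial complex whose nonempty faces are the cliques.

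\begin{lemma}\label{chordal}
Let $G$ be a connected chordal graph and let $v$ be a vertex. Then $G/v$ is chordal, and the clique complex of $G$ collapses onto $v$.
\end{lemma}

\begin{proof}
Let $Z$ be an induced cycle of $G/v$ of length at least $4$. The neighbours of $v$ form a clique of $G/v$, so $Z$ contains at most two of them. If all edges of $Z$ belong to $G$, then $Z$ is an induced cycle of $G$. Otherwise exactly one edge of $Z$ is new, and subdividing it by $v$ gives an induced cycle of $G$. Both cases contradict chordality.

A vertex is \emph{simplicial} if its neighbours are pairwise adjacent. By Dirac's theorem \cite{Dirac}, a chordal graph with at least two vertices has at least two simplicial vertices. Choose one, $u\neq v$, and a neighbour $u'$ of $u$. Remove the pairs of cliques $B\subset B\cup\{u'\}$ with $u\in B$ and $u'\notin B$, by decreasing size. This collapses the clique complex onto that of the graph with $u$ deleted. The latter graph is chordal, and it is connected because $u$ is simplicial. We conclude by induction.
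\end{proof}

\begin{thm}\label{collapse}
If $G$ is connected and chordal, then $X_G$ collapses onto any of its vertices. If moreover the least vertex of $G$ is adjacent to all the others, then $X_G$ collapses onto $1_n$ through pairs $F'\subset F$ with $\omega_{F'}=\omega_F$.
\end{thm}

\begin{proof}
We show by induction on $n$ that $X_G$ collapses onto $[v|X_{G/v}]$ for every vertex $v$ of $G$. The first assertion follows by iteration.

For a subcomplex $C$ of the clique complex, let $Y_C\subset X_G$ be the subcomplex of the faces whose first block belongs to $C$. The whole clique complex gives $X_G$, and the vertex $v$ gives $[v|X_{G/v}]$. By Lemma \ref{chordal} it suffices to show that $Y_C$ collapses onto $Y_{C'}$ when $C'$ is obtained from $C$ by the elementary collapse of a pair $B\subset B\cup\{u\}$.

The graph $H=G/B$ is connected and chordal, and $u$ is one of its vertices. The faces to be removed are
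$$[B|w]\ \text{ for }w\in X_H,\qquad [B\cup\{u\}|w']\ \text{ for }w'\in X_{H/u}.$$
A face of $Y_C$ containing $[B|w]$ has first block $B$ or $B\cup\{u\}$, and the second case occurs only when $w\in[u|X_{H/u}]$. By induction $X_H$ collapses onto $[u|X_{H/u}]$. Prefixed with $B$, these collapses are therefore collapses of $Y_C$. The faces which remain to be removed come in pairs
$$[B|u|w']\subset[B\cup\{u\}|w'],\qquad w'\in X_{H/u}.$$
Taken by decreasing dimension of $w'$, these pairs are elementary collapses. This proves the claim.

Suppose now that $v$ is the least vertex and is adjacent to all the others. The clique complex is a cone with apex $v$, so we can always take $u=v$. In $H=G/B$ the vertex $v$ is still the least one and is still adjacent to all the others. By induction all the pairs used have the form
$$[\cdots|B|v|\cdots]\subset[\cdots|B\cup\{v\}|\cdots].$$
Since $v<\min B$, writing the blocks in decreasing order gives the same permutation for both faces. Finally $G/v$ is complete, so we can continue with its least vertex, and so on until we reach $1_n$.
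\end{proof}

Subcomplexes of permutohedra of a similar kind model spaces of directed paths, and have been studied with discrete Morse theory by Ziemia\'nski \cite{Z}.

\subsection{Paths and the weak Bruhat order}
Two vertices of $L_n/S$ are adjacent exactly when all the integers between them belong to $S$. So the edge joining $\pi$ and $\pi s_i$ belongs to $X_{L_n}$ exactly when all the integers between $\pi(i)$ and $\pi(i+1)$ occur before position $i$. In terms of $\sigma=\pi^{-1}$, these edges are the covering relations of type (1) of \cite[9.5]{LR}. The following result strengthens \cite[Proposition 9.6]{LR}.

\begin{cor}
The covering relations of type {\rm(1)} in $\Sy_n$ form the $1$-skeleton of a collapsible {\rm CAT(0)} cube complex, namely $X_{L_n}$. The polynomial $f_n(t)$ which counts its cubes by dimension is given by
$$f_0=f_1=1,\qquad f_n=n\,f_{n-1}+(n-1)\,t\,f_{n-2}.$$
\end{cor}

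\begin{proof}
A path has no triangle, so all blocks have at most two elements and all faces are cubes. The complex is collapsible by Theorem \ref{collapse}. At a vertex $\pi$, a set of edges of $X_{L_n}$ spans a cube exactly when no two of their positions $i$ are consecutive. This is a condition on pairs, so the link of $\pi$ is a flag complex. By Gromov's criterion, a simply connected finite cube complex with flag links is CAT(0), see \cite[Chapter II.5]{BH}. The recurrence is obtained by sorting the faces by their first block, which is one of the $n$ vertices or one of the $n-1$ edges of $L_n$.
\end{proof}

For instance $f_3=6+5t$ and $f_4=24+26t+3t^2$.

\end{document}
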